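\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\sO{\mathcal{O}}
\newcommand\sI{\mathcal{I}}
\newcommand\sG{\mathcal{G}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fp{\mathfrak{p}}
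\newcommand\Ctop{C^{\mathrm{top}}}
\newcommand\Cred{C^{\mathrm{red}}}
\newcommand\Jtop{J^{\mathrm{top}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Ann{\operatorname{Ann}}
\newcommand\rk{\operatorname{rk}}

\title{The liaison classes of singular loci of plane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    The Jacobian ideal of a plane arrangement in $\PP^3$ defines two curves, one through its top-dimensional part and one through its radical.
    We show that the even liaison classes of these curves can be prescribed arbitrarily and independently of each other.
    We then construct four arrangements with the same intersection lattice which exhibit all four possibilities for the arithmetic Cohen--Macaulayness of the two curves.
    Both results answer questions of Migliore, Nagel and Schenck.
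    The top-dimensional part is controlled by means of logarithmic differential forms, duality and projection from a point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many properties of a hyperplane arrangement are encoded in its Jacobian ideal.
Let $\cA$ be an arrangement of planes in $\PP^3$, with reduced equation $Q_\cA \in S = k[x,y,z,w]$, and let $J$ be the ideal generated by the partial derivatives of $Q_\cA$.
Then $\cA$ is free exactly when $S/J$ is Cohen--Macaulay, and Terao's conjecture predicts that this depends only on the intersection lattice of $\cA$ \cite[Conjecture~4.138]{OT}.

Usually $J$ has embedded components.
Migliore, Nagel and Schenck \cite{MNS} therefore studied two unmixed substitutes: the intersection $\Jtop$ of the primary components of height two, and the radical $\sqrt J$.
These ideals define curves $\Ctop(\cA)$ and $\Cred(\cA)$.
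The failure of a curve $C \subset \PP^3$ to be arithmetically Cohen--Macaulay is measured by its Rao module
\[
    M(C) = \bigoplus_{t \in \ZZ} H^1\bigl(\PP^3, \sI_C(t)\bigr).
\]
By Rao's theorem \cite{Rao}, the assignment $C \mapsto M(C)$ gives a bijection between even liaison classes of curves and graded $S$-modules of finite length, up to isomorphism and shift.
One would like to know which modules come from arrangements.

A first example shows where the difficulty lies.
Two skew lines have Rao module $k$, and they are contained in the singular locus of the arrangement $xyzw = 0$.
But this singular locus also contains the other four edges of the coordinate tetrahedron, and the Rao module of all six edges is zero.
Unwanted lines cannot be discarded, and each further plane creates more of them.
In fact both Rao modules vanish unless some plane of $\cA$ contains two lines of multiplicity at least three \cite{MNS}.

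It turns out that one can cancel the effect of an unwanted line by passing another plane through it.
If we add a general plane through each of the four unwanted edges, then $\Cred$ acquires the Rao module of the two skew lines.
This does not yet help with $\Ctop$, whose Rao module is still zero.
For that curve the additional planes will have to pass through a common point and form a free arrangement there.
As these two mechanisms are different, they can be used one after the other.

\subsection{Liaison classes}

It is proved in \cite{MNS} that, for each of the two curves, every module concentrated in a single degree occurs up to shift.
Some further examples are given there as well.
The authors ask for a classification of the even liaison classes that occur, and whether possibly all of them do.
The question is posed again, for hypersurface arrangements, in \cite[Problem~7.5]{MN1}; see \cite{MN2} for further work on these ideals by liaison methods.
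We prove that there is no restriction, not even on the pair of classes.

\begin{Theorem*}
    For any two even liaison classes of curves in $\PP^3$ there is a plane arrangement $\cA$ such that $\Ctop(\cA)$ lies in the first class and $\Cred(\cA)$ lies in the second.
\end{Theorem*}

This is Theorem~\ref{thm:main}.
In particular $\Ctop(\cA)$ can be a Buchsbaum curve whose Rao module is supported in several degrees, which answers a second question of \cite{MNS}.

The proof has three steps.
In Section~\ref{sec:lines} we realize a given module by an auxiliary union of lines $X$.
In Section~\ref{sec:forms} we identify the Rao module of $\Ctop(\cA)$ with $\Ext^2_S(\Omega(\cA), S)$, where $\Omega(\cA)$ is the module of logarithmic $1$-forms, and construct an arrangement for which $\Omega(\cA)$ is an extension of $I_X$ by a free module.
A related way of attaching ideals to logarithmic forms is studied by Abe and Murai \cite{AM}, who realize coordinate subspace arrangements of codimension two through residue ideals of graphic arrangements.
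Finally, in Section~\ref{sec:both} we adjust the class of $\Cred(\cA)$ without changing that of $\Ctop(\cA)$.

\subsection{The intersection lattice}

It has been known since the work of Ziegler \cite{Ziegler} that modules of logarithmic forms can detect coincidences which are invisible in the intersection lattice.
For the ideals considered here, \cite[Example~4.6]{MNS} shows that the Betti diagrams can vary while the lattice stays fixed.
Whether the Cohen--Macaulay property can vary is left open there.
We show in Theorem~\ref{thm:lattice} that the analogue of Terao's conjecture fails for both ideals.

\begin{Theorem*}
    There are four plane arrangements, defined over $\QQ$ and with isomorphic intersection lattices, for which respectively both, only the first, only the second, and neither of the rings $S/\Jtop$ and $S/\sqrt J$ are Cohen--Macaulay.
\end{Theorem*}

These examples do not decide Terao's conjecture itself, which concerns $S/J$.

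\subsection{Conventions}

The field $k$ is algebraically closed of characteristic zero.
Modules are finitely generated and graded.
We suppress degree shifts in exact sequences, and write $M \approx N$ if $M$ and $N$ are isomorphic up to shift.
The graded $k$-dual of a module $M$ of finite length is denoted by $M^\vee$.

A \emph{curve} is a closed subscheme of $\PP^3$ whose saturated ideal has only associated primes of height two.
We allow the empty curve.
By local duality,
\begin{equation}\label{eq:duality}
    \Ext^2_S(I_C, S) \approx M(C)^\vee .
\end{equation}

A \emph{line of} an arrangement $\cA$ is an intersection of two distinct planes of $\cA$.
Thus $\Cred(\cA)$ is the union of the lines of $\cA$.

We will often choose planes one at a time.
At each stage, consider the finitely many linear subspaces introduced so far, together with all their intersections.
A \emph{general plane through a line $L$} is a plane containing $L$ which contains none of these subspaces, except those contained in $L$.
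This excludes only finitely many planes through $L$.

\section{Unions of lines}\label{sec:lines}

Our constructions take a union of lines as their input.
The purpose of this section is to provide enough such inputs.

\begin{Proposition}\label{prop:lines}
    For every module $M$ of finite length there is a non-empty reduced union of lines $X \subset \PP^3$ with $M(X) \approx M$.
\end{Proposition}

The following family will serve as a running example.

\begin{Example}\label{ex:six}
    For $\tau \in k \setminus \{0,1\}$ set
    \[
        (u_1,\dots,u_4) = (x,\ y,\ x-y,\ x-2y), \qquad
        (v_1,\dots,v_4) = (z,\ w,\ z-w,\ z-\tau w).
    \]
    Let $\cZ_\tau$ be the arrangement of these eight planes.
    Its intersection lattice does not depend on $\tau$.
    Its lines are $L = V(x,y)$, $L' = V(z,w)$ and the sixteen lines $L_{ij} = V(u_i,v_j)$.
    Let
    \[
        X_\tau = L \cup L' \cup L_{11} \cup L_{22} \cup L_{33} \cup L_{44}.
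    \]
    We claim that $M(X_2) \approx k$ and that $M(X_\tau) = 0$ for $\tau \ne 2$.

    As $X_\tau$ is reduced and connected, its Rao module vanishes in degrees $t \le 0$.
    For $t \ge 1$ the space $k[x,y]_t \oplus k[z,w]_t$ maps isomorphically to the sections of $\sO(t)$ on $L \cup L'$.
    Decomposing the sections that vanish on $L \cup L'$ by bidegree, we find that $M(X_\tau)_t$ is the sum of the cokernels of the maps
    \[
        k[x,y]_a \otimes k[z,w]_b \longrightarrow k^4, \qquad a,b \ge 1,\quad a+b = t,
    \]
    given by evaluation at the four points $u_i = v_i = 0$ of $\PP^1 \times \PP^1$.
    If $t \ge 3$, then for each of these points a suitable product of linear forms vanishes at exactly the other three, so the map is surjective.
    If $a = b = 1$, then the forms vanishing at the first three points are the multiples of $xw - yz$.
    This form vanishes at the fourth point if and only if $\tau = 2$.
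\end{Example}

\subsection{Basic double links}

We recall a construction of Lazarsfeld and Rao \cite{LR}.
Its use for producing unions of lines goes back to work of Bolondi and Migliore on Buchsbaum curves \cite{BM}.

\begin{Lemma}\label{lem:bdl}
    Let $C$ be a curve, let $Q \in I_C$ be a non-zero form and let $g$ be a form coprime to $Q$.
    Then $(Q) + gI_C$ is the saturated ideal of a curve $C'$, and $M(C') \approx M(C)$.
\end{Lemma}

\begin{proof}
    Set $I' = (Q) + gI_C$.
    The exact sequence $0 \to S \to S \oplus I_C \to I' \to 0$ gives $\Ext^i_S(I',S) \approx \Ext^i_S(I_C,S)$ for $i \ge 2$.
    A homogeneous ideal $I$ of height at least two is the saturated ideal of a curve if and only if $\Ext^2_S(I,S)$ has finite length and $\Ext^3_S(I,S) = 0$.
    Thus both statements follow, using \eqref{eq:duality}.
\end{proof}

\subsection{Gluing along lines}

We first prove a version of Proposition~\ref{prop:lines} in which certain multiple lines are allowed.
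For a line $L$, let $R_L \subset S$ be the polynomial ring in two variables generated by the linear forms vanishing on $L$.

\begin{Definition}
    A curve is \emph{transversally homogeneous} if it is supported on lines and its primary component along each of these lines $L$ has the form $\fa_L S$ for a homogeneous ideal $\fa_L \subset R_L$.
\end{Definition}

\begin{Lemma}\label{lem:gluing}
    For every module $M \neq 0$ of finite length there is a transversally homogeneous curve $X$ with $M(X) \approx M^\vee$.
\end{Lemma}

\begin{proof}
    We begin by presenting $M$ with relations that involve only two variables each.
    After a shift, $M$ is concentrated in degrees $0,\dots,n-1$ for some $n \geq 1$.
    Choose a homogeneous $k$-basis $m_1,\dots,m_r$ of $M$.
    Let $P$ be the graded free module with basis $e_1,\dots,e_{2r}$, where $e_j$ and $e_{r+j}$ have the degree of $m_j$.
    Write $d_j = \deg e_j$, and let $K$ be the kernel of
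    \[
        P \to M, \qquad e_j \mapsto m_j, \quad e_{r+j} \mapsto -m_j \qquad (1 \le j \le r).
    \]
    Then $K$ contains all elements of degree at least $n$.
    Put
    \[
        E_x = \{1,\dots,r\}, \qquad E_z = \{r+1,\dots,2r\}, \qquad E_y = E_x \sqcup E_z,
    \]
    and for $s \in \{x,y,z\}$ put
    \[
        R_s = k[s,w], \qquad U_s = K \cap \bigoplus_{j \in E_s} R_s e_j .
    \]
    The three subspaces $U_s$ generate $K$ as an $S$-module.
    Indeed, $U_y$ contains the elements $e_j + e_{r+j}$.
    Modulo these, the $U_s$ contain relations expressing each of $xe_j$, $ye_j$, $ze_j$ and $we_j$ as a $k$-linear combination of $e_1,\dots,e_r$.
    Hence $P/\sum_s SU_s$ has dimension at most $r$, and it surjects onto $M$.

    For each $s$ and each $j \in E_s$ choose a product $F_{s,j}$ of $n$ linear forms $s - cw$ with $c \in k$, in such a way that $Q = \prod_{s,j} F_{s,j}$ is squarefree.
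    Let $A_s^0$ be the image of $U_s$ in $\bigoplus_{j \in E_s} \bigl(R_s/(F_{s,j})\bigr)e_j$, and set
    \[
        A = \bigoplus_{s} S \otimes_{R_s} A_s^0
        \ \subseteq\
        \widehat A = \bigoplus_{s}\bigoplus_{j \in E_s} \bigl(S/(F_{s,j})\bigr) e_j .
    \]
    The element $w$ is a non-zero-divisor on the one-dimensional module $A_s^0$.
    Hence $A$ is Cohen--Macaulay of dimension three.
    Moreover $w^n \widehat A \subseteq A$.

    Each index $j$ lies in $E_y$ and in exactly one other set $E_{s(j)}$.
    The module
    \[
        B = \bigoplus_{j=1}^{2r} \bigl(S/(F_{y,j},F_{s(j),j})\bigr) e_j
    \]
    is Cohen--Macaulay of dimension two.
    Define $\phi\colon A \to B$ by $(a_x,a_y,a_z) \mapsto a_x - a_y + a_z$.
    The $U_s$ generate $K$, and $F_{s,j}e_j \in K$ for degree reasons, so the cokernel of $\phi$ is $M$.
    Let $G = \ker \phi$ and let $\sG$ be the associated sheaf.
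    As $M$ has finite length, there is an exact sequence of sheaves
    \[
        0 \to \sG \to \widetilde A \to \widetilde B \to 0 .
    \]
    It follows that $\sG$ is locally Cohen--Macaulay of pure dimension two.
    Since $A$ and $B$ have depth three and two respectively, it also follows that $H^1_*(\sG) \cong M$.

    We now turn $\sG$ into an ideal.
    The elements
    \[
        \sigma_s = \sum_{j \in E_s} w^{n-d_j} e_j \in A_s^0
    \]
    define an element $\sigma = (\sigma_x,\sigma_y,\sigma_z)$ of $G$.
    Set $T = S/(Q)$.
    The $T$-module $G$ is torsion-free, and at the generic point of each plane of $V(Q)$ it is freely generated by $\sigma$.
    Hence evaluation at $\sigma$ identifies $\Hom_T(G,T)$ with $I/(Q)$ for a homogeneous ideal $I \subseteq S$ of height at least two.
    At every prime of $S$ of height at least three containing $Q$, both $T$ and $\Hom_T(G,T)$ have depth at least two.
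    So $S/I$ has no associated prime of height greater than two, and $I$ is the saturated ideal of a curve $X$.
    By Serre duality for the locally Cohen--Macaulay sheaf $\sG$,
    \[
        M(X) \cong H^1_*\bigl(\widetilde{I/(Q)}\bigr)
        \approx H^1_*\bigl(\mathcal{E}\!\mathit{xt}^1(\sG,\sO_{\PP^3})\bigr)
        \approx H^1_*(\sG)^\vee \cong M^\vee .
    \]

    It remains to determine the components of $X$.
    Let $\fp$ be a homogeneous prime of height two containing $Q$.
    Viewing $G_\fp$ as a fractional ideal of $T_\fp$ in which $\sigma = 1$, one sees that
    \[
        I_\fp = \Ann_{S_\fp}(G_\fp/T_\fp\sigma).
    \]
    Suppose first that $w \notin \fp$.
    Then at most two planes of $V(Q)$ contain $V(\fp)$, and if there are two, they belong to different letters $s$.
    Thus $\sigma$ identifies $A_\fp = \widehat A_\fp$ with the normalization of $T_\fp$.
    The length of $A_\fp/T_\fp\sigma$ is zero if there is one plane, and one if there are two.
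    Hence either $I_\fp = S_\fp$, or $V(\fp)$ is a line and $I_\fp = \fp S_\fp$.

    If $w \in \fp$, then $\fp = (s,w)$ for some $s \in \{x,y,z\}$.
    In this case $B_\fp = 0$ and $G_\fp = (S \otimes_{R_s} A_s^0)_\fp$.
    Therefore $I_\fp$ is extended from the homogeneous ideal $\Ann_{R_s}(A_s^0/R_s\sigma_s)$ of $R_s$.
    So $X$ is transversally homogeneous.
\end{proof}

\subsection{Removing the multiple lines}

Locally, a transversally homogeneous multiple line is a basic double link of a smaller one.
We undo this link after adding the lines that are needed to do so globally.

\begin{Lemma}\label{lem:reduce}
    For every transversally homogeneous curve $X$ there is a reduced union of lines with the same Rao module up to shift.
\end{Lemma}

\begin{proof}
    For a component $L$ of $X$, let $o(L)$ be the least degree of a non-zero form in $\fa_L$, and let $c(L) = \dim_k R_L/\fa_L$.
    Suppose that $L$ is a non-reduced component, and fix a non-zero form $F \in \fa_L$ of degree $o(L)$.
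    Being a binary form, $F$ is a product of linear forms.
    Choose a linear form $h \in R_L$ which does not divide $F$ and vanishes on no other component of $X$.
    Every form in $\fa_L$ is a multiple of $F$ modulo $h$, so that
    \begin{equation}\label{eq:local}
        \fa_L = (F) + h\fa', \qquad \text{where } \fa' = \fa_L : h .
    \end{equation}
    The ideal $\fa'$ contains $F$ and has colength $c(L) - o(L)$.

    Having fixed $h$ and the factors of $F$, choose $c(L')$ general planes through each component $L' \ne L$ of $X$.
    Let $Q'$ be the product of their equations, and set $Q = FQ'$.
    Then $Q \in I_X$.
    Next, for each linear factor $q$ of $Q'$, choose a general plane $V(r_q)$ through the line $L_q = V(q,h)$, and set $r = \prod_q r_q$.
    These choices have the following properties.
    \begin{enumerate}
        \item The line $L_q$ is not a component of $X$, and the only factors of $Qhr$ vanishing on it are $q$, $h$ and $r_q$.
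        \item The form $Q'$ does not vanish on $L$, and $r$ vanishes on no component of $X$.
        \item If $u \ne q$ is a linear factor of $Q$, then no plane of $V(Qhr)$ other than $V(u)$ and $V(r_q)$ contains the line $V(u,r_q)$.
    \end{enumerate}
    All three follow from the definition of a general plane.
    For (i), note that the component through which $V(q)$ was chosen is not contained in $V(h)$.
    For (iii), consider the last plane chosen among three planes through the line; it would force the line to be some $L_{q'}$, contradicting (i).

    Let $X'$ be the transversally homogeneous curve with the following components.
    Along $L$ it is given by $\fa' S$.
    Along the other components of $X$ it agrees with $X$.
    Along each line in (iii) it is given by $(u^m, r_q)$, where $m$ is the multiplicity of $u$ in $Q$.
    Then $Q \in I_{X'}$, and we claim that
    \begin{equation}\label{eq:twolinks}
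        (Q) + rI_X = (Q) + hI_{X'} .
    \end{equation}
    Both sides are ideals of curves by Lemma~\ref{lem:bdl}, so it suffices to compare them at homogeneous primes of height two containing $Q$.
    Those which contain $h$ correspond to $L$ and to the lines $L_q$.
    Along $L$ the equality is \eqref{eq:local}, and along $L_q$ it reads $(q,r_q) = (q,h)$.
    At the remaining primes $h$ is a unit, and the equality holds by the definition of $X'$.
    Hence \eqref{eq:twolinks} holds, and $M(X') \approx M(X)$ by Lemma~\ref{lem:bdl}.

    All new components of $X'$ have $o = 1$.
    Applying the construction to a component with $o(L) \ge 2$ therefore lowers the sum of the $c(L')$ over the components with $o(L') \ge 2$.
    After finitely many steps all components have $o = 1$.
    From then on $F$ is linear, so $Q$ is squarefree and all new components are reduced.
    Each further step lowers $\sum_{L'} (c(L') - 1)$, and we arrive at a reduced curve.
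\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
    If $M = 0$, take a single line.
    Otherwise apply Lemma~\ref{lem:gluing} to $M^\vee$, and then Lemma~\ref{lem:reduce}.
\end{proof}

\section{Logarithmic forms}\label{sec:forms}

In this section we deal with the top-dimensional part of the Jacobian ideal.
Our goal is the following statement.

\begin{Theorem}\label{thm:top}
    For every non-empty reduced union of lines $X \subset \PP^3$ there is a plane arrangement $\cA$ with $M(\Ctop(\cA)) \approx M(X)^\vee$.
\end{Theorem}

\subsection{Duality}

A rational $1$-form $\omega$ on $k^4$ is \emph{logarithmic} along $\cA$ if $\beta = Q_\cA \omega$ has polynomial coefficients and $\beta \wedge d\alpha$ is divisible by $\alpha$ for each plane $V(\alpha) \in \cA$.
We write $\Omega(\cA)$ for the module of such forms.
The condition says that
\begin{equation}\label{eq:residue}
    \beta \equiv f\, d\alpha \pmod{\alpha}
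\end{equation}
for a unique $f \in S/(\alpha)$.
Comparing \eqref{eq:residue} for two planes shows that \emph{all coefficients of $\beta$ vanish on every line of $\cA$}.

If $V(\alpha_1),\dots,V(\alpha_m)$ are planes of $\cA$ through a common line and $m \ge 2$, then
\begin{equation}\label{eq:pencil}
    \frac{\alpha_1\, d\alpha_2 - \alpha_2\, d\alpha_1}{\alpha_1 \cdots \alpha_m} \in \Omega(\cA).
\end{equation}
Indeed, up to a scalar the numerator does not depend on which two of the forms $\alpha_i$ are used.

By a theorem of Saito \cite{Saito}, see also \cite[Chapter~4]{OT}, the module $\Omega(\cA)$ is the $S$-dual of the module of logarithmic derivations.
The latter is the direct sum of the free module spanned by the Euler derivation and the module $D_0$ of syzygies of the four partial derivatives of $Q_\cA$.
Thus $\Omega(\cA) \cong S \oplus D_0^*$, up to shifts, and $\Omega(\cA)$ is reflexive.

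\begin{Lemma}\label{lem:ext}
    If $\cA$ has at least two planes, then $M(\Ctop(\cA)) \approx \Ext^2_S(\Omega(\cA),S)$.
\end{Lemma}

\begin{proof}
    Write $C = \Ctop(\cA)$ and $W = \Ext^2_S(S/\Jtop,S)$.
    The support of $\Jtop/J$ has codimension at least three, so $W \cong \Ext^2_S(S/J,S) \cong \Ext^1_S(J,S)$.
    Dualizing $0 \to D_0 \to S^4 \to J \to 0$ therefore gives exact sequences
    \[
        0 \to S \to S^4 \to N \to 0, \qquad 0 \to N \to D_0^* \to W \to 0,
    \]
    where the map $S \to S^4$ is the gradient of $Q_\cA$.
    The first sequence shows that $\Ext^1_S(N,S) \approx S/J$ and $\Ext^2_S(N,S) = 0$.
    The second then yields an exact sequence
    \[
        S/J \xrightarrow{\ \delta\ } \Ext^2_S(W,S) \to \Ext^2_S(\Omega(\cA),S) \to 0 .
    \]

    Let $T$ be the quotient of $S$ by a homogeneous regular sequence of length two in $\Jtop$.
    Then $\Ext^2_S(W,S) \approx \Hom_T(W,T)$ has depth at least two.
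    Its associated sheaf is $\sO_C$, because $C$ is locally Cohen--Macaulay.
    Hence $\Ext^2_S(W,S) \cong H^0_*(\sO_C)$.

    As $\Omega(\cA)$ is reflexive, it has projective dimension at most one at all primes of height at most three.
    So the cokernel of $\delta$ has finite length.
    In other words, the homogeneous section $\delta(1)$ vanishes nowhere on $C$, and is thus a unit of the ring $H^0_*(\sO_C)$.
    Dividing by this unit identifies the cokernel of $\delta$ with the cokernel of the restriction map $S \to H^0_*(\sO_C)$, which is $M(C)$.
\end{proof}

\subsection{Projection from a point}\label{sec:projection}

Fix a non-empty reduced union of lines $X$.
Choose two general planes through each line of $X$, and let $\cB$ be the resulting arrangement.
Every line of $\cB$ lies on exactly two of its planes.

Choose a point $p$ which lies on no plane of $\cB$ and on no plane containing two lines of $\cB$.
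We call a line or plane \emph{vertical} if it contains $p$.
Each line of $\cB$ lies on a unique vertical plane, and different lines give different planes.
Let $\cW$ be the set of these planes, and let $\cV_0 \subset \cW$ consist of those which come from lines not in $X$.

Next choose a vertical line $\Lambda$ which lies on no plane of $\cW$ and on no plane containing two lines of $\cW$.
Let $\cV$ be obtained from $\cV_0$ by adding the planes spanned by $\Lambda$ and a line of $\cV_0$.
No plane of $\cV$ contains a line of $X$.

Every line of $\cV$ lies on a plane of $\cV$ through $\Lambda$.
Thus $\cV$ either has rank at most two, or has rank three and $\Lambda$ as a modular flat.
In both cases it is supersolvable.
Supersolvable arrangements are free by a theorem of Jambu and Terao \cite{JT}, so $\Omega(\cV)$ is a free module.
We set
\[
    \cA(X) = \cB \cup \cV .
\]

\begin{Proposition}\label{prop:extension}
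    There is an exact sequence
    \[
        0 \to F \to \Omega(\cA(X)) \to I_X \to 0
    \]
    in which $F$ is free.
\end{Proposition}

\begin{proof}
    Write $\cA = \cA(X)$.
    Choose coordinates in which $p = (0:0:0:1)$.
    The equations of the vertical planes do not involve $w$, and the planes of $\cB$ have equations $\alpha_i = w - a_i$ with $a_i \in k[x,y,z]$.
    The vertical plane through $V(\alpha_i,\alpha_j)$ is $V(\alpha_i - \alpha_j)$.

    For $\omega \in \Omega(\cA)$ let $\omega_w$ be the coefficient of $dw$.
    By \eqref{eq:residue} it has no pole along a vertical plane.
    We thus obtain a homomorphism
    \[
        \psi\colon \Omega(\cA) \to S, \qquad \omega \mapsto Q_\cB\, \omega_w .
    \]
    If $\omega_w = 0$, then \eqref{eq:residue} shows that $\omega$ has no pole along any $V(\alpha_i)$.
    So the kernel of $\psi$ is
    \[
        F = \{\omega \in \Omega(\cV) : \omega_w = 0\}.
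    \]
    As $\Omega(\cV) = F \oplus S\,dw$, the graded module $F$ is free.

    Let $I$ be the image of $\psi$.
    The polynomial $Q_\cV\, \psi(\omega) = Q_\cA\, \omega_w$ vanishes on every line of $X$, while $Q_\cV$ vanishes on none of them.
    Hence $I \subseteq I_X$.
    Conversely, $I$ contains
    \[
        \psi\Bigl(\frac{d\alpha_i}{\alpha_i}\Bigr) = \frac{Q_\cB}{\alpha_i}
    \]
    for all $i$.
    These elements have no common zero outside the lines of $\cB$, and they generate the ideal of each such line at its generic point.
    If $V(\alpha_i,\alpha_j)$ is not in $X$, then $V(\alpha_i - \alpha_j) \in \cA$.
    By \eqref{eq:pencil}, the ideal $I$ then also contains
    \[
        \psi\biggl(\frac{\alpha_i\, d\alpha_j - \alpha_j\, d\alpha_i}{\alpha_i\alpha_j(\alpha_i - \alpha_j)}\biggr) = \frac{Q_\cB}{\alpha_i\alpha_j},
    \]
    which does not vanish on that line.
    Therefore $I$ and $I_X$ agree at all primes of height at most two.

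    Let $\fp$ be a prime of height at least three.
    Then $F_\fp$ has depth at least three and $\Omega(\cA)_\fp$ has depth at least two.
    So $I_\fp$ has depth at least two, and $\fp$ is not associated to $S/I$.
    It follows that $I = I_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
    By Lemma~\ref{lem:ext}, Proposition~\ref{prop:extension} and \eqref{eq:duality},
    \[
        M\bigl(\Ctop(\cA(X))\bigr) \approx \Ext^2_S\bigl(\Omega(\cA(X)),S\bigr) \approx \Ext^2_S(I_X,S) \approx M(X)^\vee. \qedhere
    \]
\end{proof}

\section{Prescribing both classes}\label{sec:both}

By Rao's theorem, the first result of the introduction is equivalent to the following.

\begin{Theorem}\label{thm:main}
    Let $M_1$ and $M_2$ be graded $S$-modules of finite length.
    Then there is a plane arrangement $\cA$ in $\PP^3$ with
    \[
        M(\Ctop(\cA)) \approx M_1 \quad\text{and}\quad M(\Cred(\cA)) \approx M_2 .
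    \]
\end{Theorem}

\subsection{Adding a plane}

Adding a plane that contains no line of the arrangement preserves both liaison classes \cite[Section~2]{MNS}.
We need to allow the plane to contain one line.
The first part of the next lemma amounts to the computation of a residue ideal, cf.~\cite{AM}.

\begin{Lemma}\label{lem:add}
    Let $\cA$ have at least two planes, and let $H \notin \cA$ be a plane containing at most one line of $\cA$.
    \begin{enumerate}
        \item One has $M(\Ctop(\cA \cup \{H\})) \approx M(\Ctop(\cA))$.
        \item Let $Y$ be a reduced union of lines of $\cA$, none of which lies on $H$.
            Let $Y'$ be the reduced union of $Y$ and the lines $H \cap K$ for $K \in \cA$.
            Then $M(Y') \approx M(Y)$.
    \end{enumerate}
\end{Lemma}

\begin{proof}
    Write $H = V(\alpha)$.
    Let $L$ be the line of $\cA$ contained in $H$ if there is one, and otherwise let $L = H \cap K$ for some $K \in \cA$.
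    Let $\gamma_1,\dots,\gamma_m$ be the equations of the planes of $\cA$ through $L$, and set
    \[
        Q' = \frac{Q_\cA}{\gamma_2 \cdots \gamma_m}.
    \]
    Distinct factors of $Q'$ cut out distinct lines on $H$.
    So $(\alpha,Q')$ is the ideal of the reduced union of the lines $H \cap K$.

    For (i), send $\omega \in \Omega(\cA \cup \{H\})$ to the element $f \in S/(\alpha)$ with $\alpha Q_\cA \omega \equiv f\,d\alpha$ modulo $\alpha$.
    The kernel of this map is $\Omega(\cA)$.
    As $f$ vanishes on every line $H \cap K$, it is a multiple of $Q'$.
    The value $Q'$ is attained by
    \[
        \frac{\gamma_1\, d\alpha - \alpha\, d\gamma_1}{\alpha\gamma_1\cdots\gamma_m},
    \]
    which is logarithmic by \eqref{eq:pencil}.
    We obtain an exact sequence
    \[
        0 \to \Omega(\cA) \to \Omega(\cA \cup \{H\}) \to S/(\alpha) \to 0 .
    \]
    Since $S/(\alpha)$ has projective dimension one, the first two modules have the same $\Ext^2_S(-,S)$.
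    Now apply Lemma~\ref{lem:ext}.

    For (ii), note that each line of $Y$ lies on at least two planes of $\cA$, at most one of which contains $L$.
    Hence $Q' \in I_Y$.
    By Lemma~\ref{lem:bdl} the ideal $(Q') + \alpha I_Y$ defines a curve with the Rao module of $Y$, up to shift.
    As $\alpha$ vanishes on no line of $Y$, localizing at primes of height two shows that this curve is $Y \cup V(\alpha,Q') = Y'$.
\end{proof}

\begin{Proposition}\label{prop:mark}
    Let $\cA$ have at least two planes and let $X$ be a reduced union of lines of $\cA$.
    Let $\cA'$ be obtained from $\cA$ by adding one general plane through each line of $\cA$ which is not in $X$.
    Then
    \[
        M(\Ctop(\cA')) \approx M(\Ctop(\cA)) \quad\text{and}\quad M(\Cred(\cA')) \approx M(X).
    \]
\end{Proposition}

\begin{proof}
    Let $L_1,\dots,L_n$ be the lines of $\cA$ not in $X$, and let $H_1,\dots,H_n$ be the corresponding planes, in the order in which they are chosen.
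    Set $\cA_i = \cA \cup \{H_1,\dots,H_i\}$.
    The only line of $\cA_{i-1}$ on $H_i$ is $L_i$, so the first statement follows from Lemma~\ref{lem:add}(i).

    Let $Y_i$ be the union of all lines of $\cA_i$ other than $L_{i+1},\dots,L_n$.
    Then $Y_0 = X$ and $Y_n = \Cred(\cA')$.
    No line of $Y_{i-1}$ lies on $H_i$, and $Y_i$ is the union of $Y_{i-1}$ and the lines $H_i \cap K$ with $K \in \cA_{i-1}$.
    Hence $M(Y_i) \approx M(Y_{i-1})$ by Lemma~\ref{lem:add}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:lines} there are non-empty reduced unions of lines $X_1$ and $X_2$ with $M(X_1) \approx M_1^\vee$ and $M(X_2) \approx M_2$.
We start with the arrangement $\cA(X_1)$ of Section~\ref{sec:projection}, whose top-dimensional part has Rao module $M_1$ up to shift.

Add two general planes through each line of $X_2$.
When it is added, each of these planes contains at most one line of the arrangement.
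So by Lemma~\ref{lem:add}(i) the Rao module of the top-dimensional part is only shifted.
Now $X_2$ is a union of lines of the arrangement, and Proposition~\ref{prop:mark}, applied to $X_2$, gives the result.
\qed

\section{The intersection lattice}\label{sec:lattice}

We now apply the construction to the curves of Example~\ref{ex:six}, keeping track of the combinatorics.

\begin{Theorem}\label{thm:lattice}
    There are plane arrangements $\cA_{\sigma,\tau}$, indexed by $\sigma,\tau \in \QQ \setminus \{0,1\}$ and defined over $\QQ$, which have isomorphic intersection lattices and satisfy the following.
    \begin{enumerate}
        \item The ring $S/\Jtop$ is Cohen--Macaulay if and only if $\sigma \ne 2$.
        \item The ring $S/\sqrt J$ is Cohen--Macaulay if and only if $\tau \ne 2$.
    \end{enumerate}
\end{Theorem}

It is convenient to label the planes and to work with the \emph{rank function}, which assigns to a set of planes the dimension of the span of their equations.
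The rank function determines the intersection lattice, as well as the rank function of each subarrangement.

\begin{Lemma}\label{lem:general}
    Let $H$ be a general plane through a line $L$ of $\cA$.
    Then the rank function of $\cA \cup \{H\}$ is determined by that of $\cA$ and the set of planes of $\cA$ through $L$.
\end{Lemma}

\begin{proof}
    Let $\Sigma \subseteq \cA$.
    Adding $H$ to $\Sigma$ leaves the rank unchanged if $H$ contains $\bigcap \Sigma$, and raises it by one otherwise.
    By generality the first case occurs exactly when $\bigcap \Sigma \subseteq L$, which can be read off from the rank function of $\cA$.
\end{proof}

\begin{Example}\label{ex:twenty}
    Continuing Example~\ref{ex:six}, add to $\cZ_\tau$ one general plane through each of the twelve lines $L_{ij}$ with $i \ne j$.
    By Lemma~\ref{lem:general}, the intersection lattice of the resulting arrangement of twenty planes does not depend on $\tau$.
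    By Proposition~\ref{prop:mark}, its reduced singular locus has the Rao module of $X_\tau$, up to shift.
    Thus $S/\sqrt J$ is Cohen--Macaulay if and only if $\tau \ne 2$.
\end{Example}

For the top-dimensional part we also have to control the vertical planes.

\begin{Lemma}\label{lem:vertical}
    In the construction of Section~\ref{sec:projection}, let $p$ lie outside a suitable finite union of planes and quadrics.
    Then the rank function of $\cA(X)$ is determined by that of $\cB$ and the list of pairs of planes of $\cB$ which meet in a line of $X$.
\end{Lemma}

\begin{proof}
    Consider three distinct lines of $\cB$ without a common point.
    If they are pairwise skew, their common transversals sweep out a quadric.
    If two of them meet in a point $o$, then a common transversal lies in the plane spanned by these two, or in the plane spanned by $o$ and the third.
    We require $p$ to avoid all these surfaces.
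    Then three planes of $\cW$ share a line if and only if the corresponding lines of $\cB$ share a point.
    As $\cW$ has rank at most three, its rank function is determined by that of $\cB$.

    The planes of $\cV \setminus \cV_0$ correspond bijectively to the lines of $\cV_0$.
    By the choice of $\Lambda$, each of them contains the corresponding line and no other line of $\cW$.
    Any two of them meet in $\Lambda$, which lies on no plane of $\cW$.
    This determines the rank function of $\cW \cup \cV$.

    Finally, consider a subset of $\cA(X)$ consisting of a set $\Sigma$ of vertical planes and the planes $V(\alpha_i)$ of $\cB$ for $i$ in a non-empty set $E$.
    Here we use the equations from the proof of Proposition~\ref{prop:extension}.
    For any $i_0 \in E$ the rank of this subset is
    \[
        1 + \rk\bigl(\Sigma \cup \{ V(\alpha_i - \alpha_{i_0}) : i \in E,\ i \ne i_0 \}\bigr),
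    \]
    and all planes in this expression belong to $\cW \cup \cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
    We follow Section~\ref{sec:proof}, using the arrangements of Example~\ref{ex:six} as auxiliary planes.
    Every choice below is made in a dense open subset of a rational parameter space, and so can be made over $\QQ$.

    First choose two general planes through each line of $X_\sigma$, where the planes of $\cZ_\sigma$ count as already introduced.
    Call the arrangement of these twelve planes $\cB$.
    The rank function of $\cZ_\sigma$ does not depend on $\sigma$, and the lines of $X_\sigma$ are lines of $\cZ_\sigma$ with fixed labels.
    By Lemma~\ref{lem:general} the rank function of $\cZ_\sigma \cup \cB$, and hence that of $\cB$, does not depend on $\sigma$.
    By Lemma~\ref{lem:vertical} we can complete $\cB$ to an arrangement $\cA(X_\sigma)$ whose rank function does not depend on $\sigma$ either.

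    Next choose $g \in \mathrm{GL}_4(\QQ)$ such that
    \[
        \rk(\Sigma \cup \Sigma') = \min(4,\ \rk\Sigma + \rk\Sigma')
        \quad\text{for all } \Sigma \subseteq \cA(X_\sigma),\ \Sigma' \subseteq g\cZ_\tau .
    \]
    This asks that finitely many pairs of linear subspaces be in general position, which is a dense open condition on $g$.
    The rank function of $\cA(X_\sigma) \cup g\cZ_\tau$ is then independent of $\sigma$ and $\tau$.
    Add two general planes through each line of $gX_\tau$, and remove the planes of $g\cZ_\tau$.
    Then add one general plane through each line of the resulting arrangement which is not in $gX_\tau$, and call the outcome $\cA_{\sigma,\tau}$.
    By Lemma~\ref{lem:general} its rank function is independent of $\sigma$ and $\tau$.

    The arrangement $\cA_{\sigma,\tau}$ is the one constructed in Section~\ref{sec:proof}, with $X_\sigma$ and $gX_\tau$ as the two unions of lines.
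    Hence
    \[
        M(\Ctop(\cA_{\sigma,\tau})) \approx M(X_\sigma)^\vee
        \quad\text{and}\quad
        M(\Cred(\cA_{\sigma,\tau})) \approx M(gX_\tau).
    \]
    By Example~\ref{ex:six}, the first module vanishes exactly when $\sigma \ne 2$, and the second exactly when $\tau \ne 2$.
\end{proof}

Taking $\sigma,\tau \in \{2,3\}$ gives the four arrangements of the introduction.

\begin{Remark}
    Adjoining variables to $S$ commutes with the formation of $\Jtop$ and $\sqrt J$, and affects neither the Cohen--Macaulay property nor the intersection lattice.
    Hence Theorem~\ref{thm:lattice} also holds for hyperplane arrangements in $\PP^n$ for every $n \ge 3$.
    In $\PP^2$ both rings are always Cohen--Macaulay, so this range is optimal.
\end{Remark}

\begin{thebibliography}{MNS}

\bibitem[AM]{AM}
T.~Abe and S.~Murai,
\emph{Residue ideals of hyperplane arrangements},
arXiv:2606.16091 (2026).

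\bibitem[BM]{BM}
G.~Bolondi and J.~Migliore,
\emph{The Lazarsfeld--Rao problem for Buchsbaum curves},
Rend. Sem. Mat. Univ. Padova \textbf{82} (1989), 67--97.

\bibitem[JT]{JT}
M.~Jambu and H.~Terao,
\emph{Free arrangements of hyperplanes and supersolvable lattices},
Adv. Math. \textbf{52} (1984), 248--258.

\bibitem[LR]{LR}
R.~Lazarsfeld and P.~Rao,
\emph{Linkage of general curves of large degree},
in: Algebraic geometry---open problems (Ravello, 1982), Lecture Notes in Math. \textbf{997}, Springer, 1983, 267--289.

\bibitem[MN1]{MN1}
J.~Migliore and U.~Nagel,
\emph{Jacobian schemes arising from hypersurface arrangements in $\PP^n$},
arXiv:2312.01192 (2023).

\bibitem[MN2]{MN2}
J.~Migliore and U.~Nagel,
\emph{Jacobian ideals of hyperplane arrangements and their graded Betti numbers},
arXiv:2508.12113 (2025).

\bibitem[MNS]{MNS}
J.~Migliore, U.~Nagel and H.~Schenck,
\emph{Schemes supported on the singular locus of a hyperplane arrangement in $\PP^n$},
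arXiv:1908.03939 (2019).

\bibitem[OT]{OT}
P.~Orlik and H.~Terao,
\emph{Arrangements of hyperplanes},
Grundlehren Math. Wiss. \textbf{300}, Springer, 1992.

\bibitem[R]{Rao}
A.~P.~Rao,
\emph{Liaison among curves in $\PP^3$},
Invent. Math. \textbf{50} (1979), 205--217.

\bibitem[S]{Saito}
K.~Saito,
\emph{Theory of logarithmic differential forms and logarithmic vector fields},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem[Z]{Ziegler}
G.~M.~Ziegler,
\emph{Combinatorial construction of logarithmic differential forms},
Adv. Math. \textbf{76} (1989), 116--154.

\end{thebibliography}

\end{document}
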